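# Free Spanning Forests of Graphs with Infinitely Many Ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct planar Cayley graphs of free groups in which the free uniform spanning forest and the free minimal spanning forest both have infinitely many components. This settles a problem of Pete and Timár on planar quasi-transitive graphs, and answers a question of Lyons and Peres on graphs that are rough-isometric to trees.

We then prove that the free uniform spanning forest is disconnected in *every* 2-connected Cayley graph of a finitely presented group that has infinitely many ends and is not virtually free. As a consequence, a 2-connected planar Cayley graph of a group that is not virtually free has a connected free uniform spanning forest if and only if it embeds properly in the plane.

## 1 Introduction

The **free uniform spanning forest (FUSF)** of an infinite graph is the limit in law of the uniform spanning trees of an exhaustion by finite connected subgraphs. Paths may become infinitely long in this limit, so the forest can have more than one component. Pemantle [18] showed that on $\mathbb Z^d$ this happens precisely when $d\ge5$, and Benjamini, Lyons, Peres and Schramm [3] developed the theory for general graphs. Li and Yu [15] recently proved that the number of components is almost surely (a.s.) constant on every graph, but no general rule is known for its value.

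Planarity is a principal source of connectivity. Hutchcroft and Nachmias [14] proved that the FUSF is connected in every bounded degree graph with a **proper** embedding in the plane, that is, a drawing without accumulation points. Angel, Hutchcroft, Nachmias and Ray [2] proved connectivity for simply connected unimodular random maps. A bounded degree planar graph with a disconnected FUSF, analysed with Kozma, is announced in [14], and Gwynne and Sung [11] conjecture disconnection for certain random planar maps with uncountably many ends.

These works do not decide whether planarity suffices in the presence of symmetry. Pete and Timár [19] discovered that the FUSF can be disconnected in the product of a regular tree with a finite graph; see [1, 21] for connected cases. Their examples are not planar, and they left open whether the FUSF is connected in every quasi-transitive, or even every unimodular random, planar graph [19, Section 1].

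Our first theorem shows that it is not. For $n\ge3$, let $G_n$ be the Cayley graph of the presentation
$$\langle a,b_1,\dots,b_n \mid ab_1ab_2\cdots ab_n=1\rangle .$$
The relation can be solved for $b_n$, so the group is free of rank $n$.

**Theorem 1.1.** *The Cayley graph $G_n$ is planar. Its free uniform spanning forest is almost surely connected if $n\le4$, and almost surely has infinitely many components if $n\ge5$.*

The same graphs resolve a second problem. Give the edges of a graph independent uniform labels in $[0,1]$, and delete each edge whose label is the largest on some cycle. The remaining edges form the **free minimal spanning forest (FMSF)** [17]. Lyons and Peres [16, Question 11.37] ask whether the FMSF is connected in every graph that is rough-isometric to a tree. Every Cayley graph of a free group is such a graph, so the answer is negative.

**Theorem 1.2.** *For all sufficiently large $n$, the free minimal spanning forest of $G_n$ almost surely has infinitely many components.*

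Our approach has a parallel in [14]. There the forest is revealed on part of the graph, and the spatial Markov property and Kirchhoff's formula reduce the influence of the remainder to an effective resistance. The authors also observe that the region enclosed by the path between two neighbours grows through successive layers of the graph like a *critical* branching process [14, Sections 3.2 and 4.5]. When the layers are separated by finite cuts, the same tools turn the path itself into an exact branching process. Without a proper embedding, this process can be supercritical. Branching descriptions of tree paths have been used before on self-similar graphs; see [20].

### 1.1 Groups that are not virtually free

For free groups, Theorem 1.1 shows that connectivity depends on the outcome of a computation. Our next result says that no computation is needed once the group has a one-ended piece.

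A graph is **2-connected** if it has at least three vertices and remains connected after any one of them is deleted. It is **$\Gamma$-periodic** if the group $\Gamma$ acts on it by automorphisms, freely on the vertices and with finitely many orbits. Cayley graphs of $\Gamma$ are the basic examples. The class of **accessible** groups, recalled in Section 2.3, contains every finitely presented group [10] and every finitely generated group with a planar Cayley graph [9].

**Theorem 1.3.** *Let $\Gamma$ be an accessible group that has infinitely many ends and is not virtually free. Then the free uniform spanning forest of every 2-connected $\Gamma$-periodic graph almost surely has infinitely many components.*

The assumption of 2-connectivity is needed because the FUSF factorises at cut vertices. For instance, it is connected in the standard Cayley graph of $\mathbb Z^2*\mathbb Z$. By Theorem 1.3, it becomes disconnected once all words of length two are added as generators.

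For planar graphs we obtain a converse to the theorem of Hutchcroft and Nachmias.

**Corollary 1.4.** *Let $G$ be a 2-connected planar Cayley graph of a finitely generated group that is not virtually free. The following are equivalent:*

1. *$G$ has one end.*
2. *$G$ has a proper embedding in the plane.*
3. *The free uniform spanning forest of $G$ is almost surely connected.*

### Organisation

Section 2 collects background and proves the two forms of the spatial Markov property that we use. Theorems 1.1 and 1.2 are proved in Section 3. Section 4, which is independent of Section 3, contains the proofs of Theorem 1.3 and Corollary 1.4. Section 5 gives two further properties of the examples and lists some problems.

## 2 Background and definitions

### 2.1 Notation

The graphs on which we study forests are connected and locally finite. We identify a set of vertices $A$ with the subgraph it induces, and a spanning subgraph $t$ with its set of edges. Thus $t\cap A$ consists of the edges of $t$ with both endpoints in $A$.

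We write $\partial A$ for the set of vertices of $A$ with a neighbour outside $A$, and $\partial_EA$ for the set of edges with exactly one endpoint in $A$. If $t$ is a tree, then $[x,y]_t$ is its path from $x$ to $y$, and $d_t(x,y)$ is the length of this path.

We use two consequences of Menger's theorem for a 2-connected graph.

* Any two vertex sets of size at least two are joined by two disjoint paths, each meeting the first set only at its start and the second only at its end. A path may consist of a single vertex.
* Every finite vertex set lies in a finite, 2-connected induced subgraph. Indeed, take a finite connected subgraph with at least two edges that contains the set, and add a cycle through each pair of its edges.

### 2.2 Uniform spanning forests

See [3] and [16, Chapters 4 and 10] for the facts in this section. If $(G^j)$ is an exhaustion of $G$ by finite connected subgraphs, then the uniform spanning tree (UST) of $G^j$ converges in law to the FUSF, which we denote by $\mathfrak F$. The limit does not depend on the exhaustion, so its law is invariant under automorphisms.

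On a finite graph, **Kirchhoff's formula** states that
$$\mathscr R_{\rm eff}(x\leftrightarrow y)=\frac{\#\{\text{two-component spanning forests separating }x\text{ from }y\}}{\#\{\text{spanning trees}\}}.$$
In particular, an edge $\{x,y\}$ belongs to the UST with probability $\mathscr R_{\rm eff}(x\leftrightarrow y)$.

The FUSF is tail trivial [3], and is therefore ergodic on an infinite periodic graph. On unimodular graphs it has one or infinitely many components [13]; see also [22]. Together these give the following.

**Theorem 2.1** ([3, 13])**.** *The FUSF of an infinite $\Gamma$-periodic graph is either connected a.s. or has infinitely many components a.s.*

#### 2.2.1 The spatial Markov property

Let $A$ be a connected subgraph of a finite graph $G$. The spanning trees of $G$ that restrict to a spanning tree of $A$ correspond to pairs consisting of a spanning tree of $A$ and a spanning tree of the contracted graph $G/A$. Hence, given that the UST restricts to a spanning tree of $A$, this restriction is uniform and is independent of the other edges.

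We need two versions of this fact in infinite volume. For $A\subset V$, let $\Omega_A$ be the event that $\mathfrak F\cap A$ is a spanning tree of $A$.

**Lemma 2.2.** *Suppose that $\mathfrak F$ is connected a.s. Let $A\ne V$ be such that $\partial A$ is finite and $\mathbb P(\Omega_A)>0$. Given $\Omega_A$, the restriction $\mathfrak F\cap A$ is independent of the remaining edges.*

*Proof.* Every component of $\mathfrak F\cap A$ meets $\partial A$. So, up to a null set, $\Omega_A$ is the increasing union of the cylinder events $\Omega^r$ on which any two vertices of $\partial A$ are joined by an open path in $A$ of length at most $r$.

For large $j$, a spanning tree of $G^j$ that belongs to $\Omega^r$ restricts to a spanning tree of $G^j\cap A$. Since $\Omega^r$ depends only on the edges of $A$, the asserted independence holds for the UST of $G^j$ conditioned on $\Omega^r$. Let $j\to\infty$ and then $r\to\infty$. ∎

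The second version expresses the Gibbs property of the forest, in the spirit of Häggström [12].

**Lemma 2.3.** *Suppose that $\mathfrak F$ is connected a.s. Let $B$ be a finite set of edges, and let $\mathscr A,\mathscr A'$ be events. Suppose that every spanning tree in $\mathscr A$ agrees outside $B$ with some spanning tree in $\mathscr A'$. Then*
$$\mathbb P(\mathscr A)\le2^{|B|}\,\mathbb P(\mathscr A').$$

*Proof.* It suffices to show that, given $\mathfrak F\setminus B$, all completions of $\mathfrak F\setminus B$ to a spanning tree by edges of $B$ are equally likely. The components of $\mathfrak F\setminus B$ induce a partition $\pi$ of the endpoints of $B$. The completions are the spanning trees of the multigraph $B/\pi$.

Fix $\pi$ and two spanning trees $\sigma,\sigma'$ of $B/\pi$. Let $\mathscr D$ be the event that each class of $\pi$ is connected by open edges outside $B$. Let $\mathscr C\subset\mathscr D$ be a cylinder event depending only on edges outside $B$.

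If $t\in\mathscr D$ is a forest and $t\cap B=\sigma$, then $t\setminus B$ induces exactly the partition $\pi$, since a coarser partition would close a cycle with $\sigma$. For large $j$, exchanging $\sigma$ and $\sigma'$ is therefore a bijection between the corresponding spanning trees of $G^j$ in $\mathscr C$. In the limit,
$$\mathbb P(\mathscr C,\ \mathfrak F\cap B=\sigma)=\mathbb P(\mathscr C,\ \mathfrak F\cap B=\sigma').$$
Since $\mathscr D$ is an increasing union of such cylinder events, this identity extends to every subevent of $\mathscr D$ determined by $\mathfrak F\setminus B$. ∎

### 2.3 Accessible groups

A finitely generated group $\Gamma$ is **accessible** if it acts without inversions on a tree $\mathcal T$, not necessarily locally finite, so that:

* there are finitely many orbits of edges;
* each edge stabiliser is finite;
* each vertex stabiliser is finite or one-ended.

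The vertex stabilisers are then finitely generated. If they are all finite, then $\Gamma$ is virtually free. If some orbit is bounded, then $\Gamma$ fixes a vertex and so has at most one end. See [7] for these facts.

Under the hypotheses of Theorem 1.3, it follows that some vertex of $\mathcal T$ has a one-ended stabiliser and an unbounded orbit.

### 2.4 Mass transport and isoperimetry

Let $Y$ be an infinite $H$-periodic graph, so that $Y$ is rough-isometric to $H$. Let $o$ be uniform on a set of orbit representatives. The **mass-transport principle** [16, Chapter 8] states that
$$\mathbb E\sum_u m(o,u)=\mathbb E\sum_u m(u,o)$$
for every nonnegative random function $m$, independent of $o$, whose law is invariant under the diagonal action of $H$.

Fix a Cayley graph of $H$, and let $v(r)$ be half the number of vertices in its ball of radius $r$. Coulhon and Saloff-Coste [6] proved that every $K\subset H$ with $|K|\le v(r)$ satisfies $|\partial_EK|\ge|K|/(2r)$.

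**Lemma 2.4.** *There is $c>0$ such that every finite vertex set $K$ in $Y$ and every integer $r\ge1$ satisfy*
$$|\partial_EK|\ge\frac cr\min\{|K|,v(r)\}.$$

*Proof.* Suppose first that $|K|\le v(r)$. For some orbit representative $u$, the set $K'=\{h:hu\in K\}$ has size at least a fixed fraction of $|K|$. For each generator $s$, fix a path in $Y$ from $u$ to $su$. If $h\in K'$ and $hs\notin K'$, the translate of this path by $h$ contains an edge of $\partial_EK$. Each edge lies on boundedly many such translates, so the inequality for $K'$ implies the one for $K$.

Otherwise, choose $s\ge r$ with $v(s)<|K|\le v(s+1)$. The first case gives $|\partial_EK|\ge c\,v(s)/(s+1)$. Placing disjoint balls of radius $r$ along a geodesic shows that
$$v(s)\ge\Big\lfloor\frac{2s+1}{2r+1}\Big\rfloor v(r)\ge\frac{s+1}{6r}\,v(r).$$
The claim follows after decreasing $c$. ∎

## 3 The planar examples

### 3.1 Preliminaries

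Fix $n\ge3$. We define finite graphs $N_j$ with two terminals. Let $N_0$ be a single edge. A **$j$-arch** is a series connection of $n$ single edges alternating with $n-1$ copies of $N_j$. Let $N_{j+1}$ consist of one edge, its **base edge**, in parallel with $n-1$ $j$-arches. The edge of $N_0$ is also called a base edge.

Let $X_j$ consist of a base edge in parallel with $n$ $j$-arches. These graphs increase with $j$, and we write $N=\bigcup_jN_j$ and $X=\bigcup_jX_j$. Thus $X$ is a union of $2n$-gons glued along base edges in the pattern of a tree. Every other side of each polygon is a base edge, and each base edge lies on $n$ polygons.

**Lemma 3.1.** *The edges of $G_n$ are partitioned into infinitely many copies of $X$, and every cycle of $G_n$ lies in a single copy. Moreover, $G_n$ is planar.*

*Proof.* Put $u_i=ab_i$. The group is $\Lambda*\langle a\rangle$, where
$$\Lambda=\langle u_1,\dots,u_n\mid u_1\cdots u_n=1\rangle$$
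is free on $u_1,\dots,u_{n-1}$. The edges of the Cayley tree of this basis are partitioned into the paths $g,gu_1,\dots,gu_1\cdots u_{n-1}$ with $g\in\Lambda$. The edges labelled $u_n$ close these paths into cycles. The Cayley graph of $\Lambda$ with respect to $u_1,\dots,u_n$ therefore consists of edge-disjoint directed $n$-cycles, with $n$ through each vertex, and has no other cycles.

Split each vertex $g$ of this graph into an edge $\{g,ga\}$, attaching incoming edges at $g$ and outgoing edges at $ga$. The result is a copy of $X$ with base edges $\{g,ga\}$. Since $(ga)b_i=gu_i$, it is a subgraph of $G_n$.

The translates $gX$, indexed by the cosets $g\Lambda$, partition the edges of $G_n$. A vertex $g$ belongs to exactly two of them, namely $gX$ and $ga^{-1}X$. By the normal form for free products, joining $g\Lambda$ to $ga^{-1}\Lambda$ for each $g$ produces a tree. Hence every cycle stays in one translate.

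Every finite subgraph of $G_n$ lies in a graph built from polygons by successive gluings along single edges or single vertices. These gluings preserve planarity. A countable graph whose finite subgraphs are planar is itself planar [8]. ∎

For both the FUSF and the FMSF, the restrictions to the copies of $X$ are consequently independent, and each is the corresponding forest of $X$. If the forest of $X$ is connected a.s., so is that of $G_n$.

Otherwise, a.s. infinitely many copies carry a disconnected forest. We can add one edge in each of these copies without creating a cycle, so the forest of $G_n$ has infinitely many components. It therefore suffices to study $X$.

### 3.2 Proof of Theorem 1.1

Let $C_j$ be the effective conductance between the terminals of $N_j$. The series and parallel laws give
$$C_0=1,\qquad C_{j+1}=1+\frac{n-1}{n+(n-1)/C_j}.$$
This sequence is increasing and bounded by $2$. Its limit $C$ satisfies
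$$C(C-1)=\frac{n-1}{n}.\tag{3.1}$$

Let $T_j$ be the UST of $X_j$, and let $e=\{x,y\}$ be the base edge of $X_j$. The $n$ arches have total conductance at least $1/2$, so Kirchhoff's formula gives $\mathbb P(e\notin T_j)\ge1/3$.

If $e\notin T_j$, the path $[x,y]_{T_j}$ runs through one arch, and $T_j$ restricts to a spanning tree of this arch. By the spatial Markov property, its $n-1$ copies of $N_j$ carry independent USTs. The path crosses each of them from one terminal to the other.

The same reasoning applies inside any crossed copy of $N_{i+1}$. By Kirchhoff's formula, the path takes the base edge with probability $1/C_{i+1}$. Otherwise it runs through one arch and crosses $n-1$ copies of $N_i$, which again carry independent USTs.

The crossed copies thus form a branching process started from $n-1$ individuals. As $j\to\infty$, any fixed number of its generations converge in law to those of the Galton–Watson process with generating function
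$$g(z)=\frac1C+\Big(1-\frac1C\Big)z^{n-1}.\tag{3.2}$$

Let $M_j$ be the total number of crossed copies. Apart from the edges inside its children, each crossed copy contributes either $1$ or $n$ edges to the path. Hence
$$M_j\le d_{T_j}(x,y)\le n(M_j+1).$$

The existence of an open path of length at most $\ell$ from $x$ to $y$ is a cylinder event. So $x$ and $y$ are a.s. connected in the FUSF if and only if the variables $d_{T_j}(x,y)$ are tight. This holds if and only if the process (3.2) dies out a.s., that is, if and only if
$$g'(1)=(n-1)(1-1/C)\le1.$$

If $n\ge5$, then (3.1) gives $C>3/2$, so that $g'(1)>4/3$. The FUSF of $X$ is then disconnected with positive probability.

If $n\le4$, then $C\le3/2$ and $g'(1)\le1$. By symmetry, the tree distance between the endpoints of every base edge is tight. Now let $\{u,w\}$ be any other edge. If it is not in $T_j$, then $[u,w]_{T_j}$ goes around the polygon containing $\{u,w\}$ and visits all its vertices in order. Thus $d_{T_j}(u,w)$ is at most $n$ plus the sum of the tree distances across the $n$ base edges of that polygon. This sum is tight, so the FUSF of $X$ is connected a.s. ∎

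### 3.3 Proof of Theorem 1.2

Here connection probabilities take the place of conductances. Call an edge **$p$-open** if its label is at most $p$. Let $\theta(p)$ be the probability that a $p$-open path joins the terminals of $N$, and put
$$f_p(z)=1-(1-p)\big(1-p^nz^{n-1}\big)^{n-1}.$$
The connection probability for $N_j$ is the $(j+1)$st iterate of $f_p$ at $0$. Since $f_p$ is increasing, $\theta(p)$ is its smallest fixed point in $[0,1]$, and $f_p(z)\le z$ implies $\theta(p)\le z$.

**Lemma 3.2.** *For all sufficiently large $n$, the function $\theta$ is discontinuous.*

*Proof.* Since $\theta(0)=0$ and $\theta(1)=1$, it suffices to show that $\theta$ omits the value $1-1/n$. Suppose that $\theta(p)=1-1/n$. The fixed point equation and the bound $(1-1/n)^{n-1}\ge1/\mathrm e$ give
$$\frac1n\le\exp\big(-(n-1)p^n/\mathrm e\big).$$
Thus $p^n\le\delta_n:=\mathrm e\log n/(n-1)$.

For large $n$ we have $(n-1)p^np^{(n-2)/2}\le(\mathrm e\log n)\,\delta_n^{1/4}\le1/2$. Therefore
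$$f_p(\sqrt p)\le p+(1-p)(n-1)p^np^{(n-1)/2}\le p+\tfrac12(1-p)\sqrt p\le\sqrt p .$$
It follows that $\theta(p)\le\sqrt p$, and so $1/4\le(1-1/n)^n\le\delta_n^{1/2}$. This is false for large $n$. ∎

Let $\{x,y\}$ be a base edge of $X$. Since $X$ consists of $N$ and one more arch, $x$ and $y$ are joined by a $p$-open path with probability
$$\tau(p)=1-(1-\theta(p))\big(1-p^n\theta(p)^{n-1}\big).$$
The right side is continuous in $(p,\theta)$ and strictly increasing in $\theta$. Hence $\tau$ has a jump.

Let $L$ be the infimum of those $p$ for which $x$ and $y$ are joined by a $p$-open path. Then $\mathbb P(L<p)\le\tau(p)\le\mathbb P(L\le p)$, so $L$ has an atom at some $p_*$.

Suppose that a path in the FMSF joins $x$ to $y$, and let $e'$ be its edge of largest label. This label is at least $L$. If it were larger than $L$, some path from $x$ to $y$ would use only smaller labels. The union of the two paths would then contain a cycle on which $e'$ has the largest label, which is impossible. So the label of $e'$ equals $L$.

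Almost surely no edge has label $p_*$. Hence $x$ and $y$ lie in different components a.s. on the event $\{L=p_*\}$, which has positive probability. ∎

## 4 Groups with a one-ended piece

We prove Theorem 1.3 by contradiction. If the forest is connected, a branching process like that of Section 3.2 cannot be supercritical. We will show that a one-ended vertex stabiliser makes its mean offspring arbitrarily large.

### 4.1 A first moment bound

Let $G$ be $\Gamma$-periodic, and suppose that $\mathfrak F$ is connected a.s. Let $A$ be a vertex set such that $S=\partial A$ is finite, $|S|\ge2$ and $\mathbb P(\Omega_A)>0$. Let $A_i=g_iA$, for $1\le i\le m$, be disjoint translates contained in $A\setminus S$.

For distinct $a,b\in S$, call $A_i$ a **child** of $(a,b)$ if $\Omega_{A_i}$ occurs and $[a,b]_{\mathfrak F}$ contains an edge of $A_i$. In this case the path meets $A_i$ in a single subpath, whose endpoints are distinct vertices of $g_iS$. Let $\xi_{ab}$ be the number of children.

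**Proposition 4.1.** *There are distinct $a,b\in S$ with $\mathbb E[\xi_{ab}\mid\Omega_A]\le1$.*

*Proof.* For $s>0$, let
$$\varphi(s)=\max_{a\ne b}\ \mathbb E\big[\exp(-s\,d_{\mathfrak F}(a,b))\mid\Omega_A\big].$$
The distances are positive and a.s. finite. Hence $\varphi(s)<1$, and $\varphi(s)\to1$ as $s\to0$.

Fix $a,b$ and $I\subset\{1,\dots,m\}$. Consider the event that $\Omega_A$ occurs, that the children are exactly the $A_i$ with $i\in I$, and that the path enters and leaves them at prescribed vertices. This event is unchanged if, for any $i\in I$, we replace the spanning tree of $A_i$ by another one. It is therefore the intersection of $\bigcap_{i\in I}\Omega_{A_i}$ with an event determined by the edges outside these subgraphs.

Apply Lemma 2.2 to each $A_i$ with $i\in I$ in turn. Given the event above, the trees $g_i^{-1}(\mathfrak F\cap A_i)$ are independent, and each has the law of $\mathfrak F\cap A$ given $\Omega_A$. The length of $[a,b]_{\mathfrak F}$ is at least the sum of its lengths within its children, so
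$$\varphi(s)\le\max_{a\ne b}\ \mathbb E\big[\varphi(s)^{\xi_{ab}}\mid\Omega_A\big].\tag{4.1}$$

If every conditional mean exceeded $1$, then $\mathbb E[z^{\xi_{ab}}\mid\Omega_A]<z$ would hold for all pairs $(a,b)$ and all $z<1$ sufficiently close to $1$. This contradicts (4.1) for small $s$. ∎

### 4.2 Spanning trees of one-ended graphs

The next lemma is the source of the large mean. It is closely related to a theorem of Bowen [4], who showed that an accessible group which is integrably orbit equivalent to a free group is virtually free. We give a direct proof of the form we need.

**Lemma 4.2.** *Let $Y$ be a one-ended $H$-periodic graph, and let $T$ be a random spanning tree of $Y$ with $H$-invariant law. Then $\mathbb E\,d_T(x,y)=\infty$ for some adjacent vertices $x,y$.*

*Proof.* Suppose not. For each neighbour $y$ of $x$, let $x$ send unit mass to every vertex of $[x,y]_T$. By the mass-transport principle, the mass received by each vertex has finite mean.

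Deleting an edge of $T$ splits the vertices into two sets. The number of edges of $Y$ between these sets is at most the mass received by either endpoint of the deleted edge. This number is finite, so one of the two sets is finite because $Y$ has one end. Thus $T$ has one end.

Let $P(u)$ be the finite set of vertices whose ray in $T$ passes through $u$, including $u$ itself. The previous paragraph shows that $\mathbb E|\partial_EP(u)|<\infty$. Let $o=o_0,o_1,\dots$ be the ray from $o$. Let each $u$ distribute mass $|\partial_EP(u)|$ evenly over $P(u)$. A second mass transport gives
$$\mathbb E\sum_{j\ge0}\frac{|\partial_EP(o_j)|}{|P(o_j)|}=\mathbb E|\partial_EP(o)|<\infty.\tag{4.2}$$

Choose an integer $\lambda$ such that, for all $r\ge1$, every ball of radius $2r$ in $Y$ has at most $\lambda v(\lambda r)$ vertices. Call $u$ **$r$-large** if $|P(u)|>v(\lambda r)$. By Lemma 2.4 and dominated convergence,
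$$\frac{c\,v(\lambda r)}{\lambda r}\,\mathbb P(u\text{ is }r\text{-large})\le\mathbb E\big[|\partial_EP(u)|;\ u\text{ is }r\text{-large}\big]\longrightarrow0$$
as $r\to\infty$. The convergence is uniform in $u$, since there are finitely many orbits. The expected number of $r$-large vertices within distance $2r$ of $o$, divided by $r$, therefore tends to zero.

If $o_r$ is $r$-large, then so are $o_r,\dots,o_{2r}$. By Markov's inequality, this has probability tending to zero. If $o_r$ is not $r$-large, then neither is any $o_j$ with $j\le r$, and Lemma 2.4 gives
$$\sum_{r/2\le j\le r}\frac{|\partial_EP(o_j)|}{|P(o_j)|}\ge\frac c{2\lambda}.$$
This inequality holds with probability tending to one, which contradicts (4.2). ∎

### 4.3 Geometric preliminaries

From now on, $\Gamma$ satisfies the hypotheses of Theorem 1.3 and $G=(V,E)$ is a 2-connected $\Gamma$-periodic graph. Let $\mathcal T$ be as in Section 2.3, and let $\rho$ be a vertex of $\mathcal T$ with one-ended stabiliser $H$. Sending a representative of each $\Gamma$-orbit in $V$ to $\rho$ defines an equivariant map $\phi:V\to\mathcal T$.

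For an edge $f$ of $\mathcal T$ incident to $\rho$, let $D_f$ be the set of $w\in V$ such that the geodesic from $\rho$ to $\phi(w)$ begins with $f$. The sets $D_f$ partition $V\setminus\phi^{-1}(\rho)$, and $hD_f=D_{hf}$ for $h\in H$. There are finitely many $H$-orbits of such edges $f$.

If $\{w,w'\}\in\partial_ED_f$, then $f$ lies on the geodesic from $\phi(w)$ to $\phi(w')$. Since $G$ has finitely many orbits of edges and $f$ has a finite stabiliser, $\partial_ED_f$ is finite. Let $U_f$ be the set of endpoints of its edges, and put
$$U=\phi^{-1}(\rho)\cup\bigcup_fU_f .$$
Then $H$ acts on $U$ freely and with finitely many orbits. Also $U\cap D_f\subset U_f$, because an edge between $D_f$ and another set $D_{f'}$ belongs to $\partial_ED_f$.

**Lemma 4.3.** *If $\mathfrak F$ is connected a.s., then $\mathbb E\,|U\cap[x,y]_{\mathfrak F}|=\infty$ for some $x,y\in U$.*

*Proof.* Consider a path in $G$ that meets $U$ exactly at its two endpoints. Either it is a single edge, or it lies in one $D_f$ and has its endpoints in $U_f$. Its endpoints are therefore at distance at most some constant $\ell$.

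Let $Y$ be the graph on $U$ in which vertices at distance at most $\ell$ in $G$ are adjacent. It is connected and $H$-periodic, and so has one end.

Cut $\mathfrak F$ at every vertex of $U$. In each resulting piece, the vertices of $U$ are pairwise adjacent in $Y$, and in particular are finite in number. Independently for each piece, choose one of these vertices uniformly and join it to the others.

This produces a spanning tree $T$ of $Y$ with $H$-invariant law. It satisfies $d_T(x,y)\le2|U\cap[x,y]_{\mathfrak F}|$ for all $x,y\in U$. Now apply Lemma 4.2. ∎

Next we construct a set that contains many disjoint copies of itself, spread along $U$.

**Lemma 4.4.** *There are a set $A\subset V$, elements $g_1,g_2,\dots\in\Gamma$ and a finite set $Z_0\subset V$ with the following properties.*

1. *$A$ is 2-connected and contains $U$. Its boundary $S=\partial A$ has at least two vertices and lies in a finite connected set $W\subset A$.*
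2. *The sets $A_i=g_iA$ are pairwise disjoint.*
3. *For each finite $Z\subset V$, all but finitely many $i$ satisfy $A_i\cup g_iZ\subset A\setminus S$.*
4. *$U\subset\bigcup_ig_iZ_0$.*

*Proof.* Choose representatives of the $H$-orbits of edges at $\rho$. For each representative $f$, choose a finite 2-connected set $W_f\supset U_f$.

The orbit of $\rho$ is unbounded. So there is $g\in\Gamma$ such that $d(\rho,g\rho)>d(\rho,\phi(w))$ for every $w$ in every $W_f$. After multiplying $g$ on the right by an element of $H$, we may assume that the geodesic from $g\rho$ to $\rho$ begins with $gf$ for a representative $f$. Let $f'$ be the first edge of the geodesic from $\rho$ to $g\rho$. Put
$$W=W_f,\qquad A=(V\setminus D_f)\cup W.$$

If $w\notin D_f$, the geodesic from $\rho$ to $g\phi(w)$ passes through $g\rho$. If $w\in W$, then $g\phi(w)$ is closer to $g\rho$ than $\rho$ is. In both cases the geodesic from $\rho$ to $g\phi(w)$ begins with $f'$. Thus
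$$gA\subset D_{f'}.\tag{4.3}$$

In particular $A\ne V$. Since $W\supset U_f$, we have $U\subset A$ and $S\subset W\cap D_f$. The 2-connectivity of $G$ gives $|S|\ge2$.

To see that $A$ is 2-connected, delete a vertex $w$. Any two remaining vertices of $A$ are joined by a path in $G-w$. Each excursion of this path outside $A$ has its endpoints in $S$, and can be replaced by a path in $W-w$. This proves (1).

Let $h_1,h_2,\dots$ represent the left cosets in $H$ of the finite stabiliser $H_{f'}$, and put $g_i=h_ig$. By (4.3), $A_i\subset D_{h_if'}$. The edges $h_if'$ are distinct, which proves (2).

The set $g(A\cup Z)$ meets only finitely many of the sets $D_{f''}$. Since $f$ has a finite stabiliser, only finitely many $h\in H$ send one of these edges $f''$ to $f$. For all other $h$,
$$hg(A\cup Z)\subset V\setminus D_f\subset A\setminus S,$$
which proves (3).

Finally, (4) holds with $Z_0=g^{-1}H_{f'}U_0$, where $U_0$ is a finite set of representatives of the $H$-orbits in $U$. ∎

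### 4.4 Proofs of Theorem 1.3 and Corollary 1.4

Suppose for a contradiction that $\mathfrak F$ is connected a.s., and keep the notation of Lemma 4.4. We make two local modifications of the forest. Arguments of this kind for the FUSF appear in [13, 22].

Both modifications use the following observation. Let $t$ be a spanning tree of $G$, and let $B$ be a finite set of edges containing all edges of $W$. Each component of $t\cap A$ meets $S\subset W$, so $(t\cup B)\cap A$ connects $A$. Hence:

> (∗) Every forest in $A$ that contains $(t\cap A)\setminus B$ extends to a spanning tree of $A$ by adding edges of $B$.

The same holds for each translate $A_i$, with $g_iW$ in place of $W$.

**Lemma 4.5.** *For all distinct $a,b\in S$,*
$$\mathbb E\big[\,|U\cap[a,b]_{\mathfrak F}|\,;\,\Omega_A\big]=\infty.$$
*In particular, $\mathbb P(\Omega_A)>0$.*

*Proof.* Take $x,y$ from Lemma 4.3. Let $Z\subset A$ be a finite 2-connected set containing $W\cup\{x,y\}$, and let $B$ be the set of edges of $G$ incident to $Z$.

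Let $k\ge1$, and let $t$ be a spanning tree with $|U\cap[x,y]_t|\ge(k+1)|Z|$. The visits to $Z$ divide $[x,y]_t$ into fewer than $|Z|$ segments. One segment $Q$ therefore has at least $k$ vertices of $U$ in its interior. Its endpoints $\alpha,\beta\in Z$ are distinct. Its interior meets $A$ and avoids $S$, so $Q$ lies in $A$.

In the forest $(t\setminus B)\cup Q$, every vertex of $Z\setminus\{\alpha,\beta\}$ is isolated, and no edge joins $A$ to its complement. Add two disjoint paths in $Z$ from $\{a,b\}$ to $\{\alpha,\beta\}$. This creates no cycle.

Using (∗), extend the part inside $A$ to a spanning tree of $A$. Then add edges of $B$ to obtain a spanning tree $t'$ of $G$. The tree $t'$ agrees with $t$ outside $B$ and belongs to $\Omega_A$, and $[a,b]_{t'}$ contains $Q$. By Lemma 2.3,
$$\mathbb P\big(|U\cap[x,y]_{\mathfrak F}|\ge(k+1)|Z|\big)\le2^{|B|}\,\mathbb P\big(\Omega_A,\ |U\cap[a,b]_{\mathfrak F}|\ge k\big).$$
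Summing over $k$ completes the proof. ∎

Now let $Z$ instead be a finite 2-connected set in $G$ containing $W$, $Z_0$ and all neighbours of $Z_0$. Call $i$ **good** if $A_i\cup g_iZ\subset A\setminus S$. By Lemma 4.4(3), all but finitely many indices are good.

**Lemma 4.6.** *There is $c>0$ such that, for all distinct $a,b\in S$ and all good $i$,*
$$\mathbb P\big(\Omega_A,\ A_i\text{ is a child of }(a,b)\big)\ge c\,\mathbb P\big(\Omega_A,\ [a,b]_{\mathfrak F}\text{ meets }g_iZ_0\big).$$

*Proof.* Let $B$ be the set of edges incident to $g_iZ$. Its size does not depend on $i$, and all its edges lie in $A$. Let $t$ be a spanning tree in the event on the right. We replace $t\cap A$ by another spanning tree of $A$; doing so always yields a spanning tree of $G$.

Let $\alpha$ and $\beta$ be the first and last vertices of $[a,b]_t$ in $g_iZ$. They are distinct, because $Z$ contains all neighbours of $Z_0$. Let
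$$\omega=\big((t\cap A)\setminus B\big)\cup[a,\alpha]_t\cup[\beta,b]_t .$$
In this forest every vertex of $g_iZ\setminus\{\alpha,\beta\}$ is isolated. The vertices $\alpha$ and $\beta$ lie in different components, since the first edge of $[\alpha,\beta]_t$ has been removed.

A path from outside can enter $A_i$ only through $g_iS\subset g_iZ$. Hence the two retained segments contain no edge of $A_i$, and neither $\alpha$ nor $\beta$ lies in $A_i\setminus g_iS$.

Add to $\omega$ two disjoint paths in $g_iZ$ from $\{\alpha,\beta\}$ to $g_iS$, each meeting $g_iS$ only at its end. The result is a forest in which no two vertices of $A_i$ are joined by edges outside $A_i$. We can therefore use (∗) to extend its restriction to $A_i$ to a spanning tree of $A_i$ without creating a cycle. Finally, add edges of $B$ to obtain a spanning tree of $A$.

The new path from $a$ to $b$ enters and leaves $A_i$ at distinct vertices, so $A_i$ is a child of $(a,b)$. Only edges of $B$ have changed, and Lemma 2.3 gives the claim with $c=2^{-|B|}$. ∎

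*Proof of Theorem 1.3.* By Lemma 4.4(4),
$$|U\cap[a,b]_{\mathfrak F}|\le|Z_0|\cdot\#\{i:[a,b]_{\mathfrak F}\text{ meets }g_iZ_0\}.$$
Lemmas 4.5 and 4.6 now give
$$\sum_{i\text{ good}}\mathbb P\big(A_i\text{ is a child of }(a,b)\mid\Omega_A\big)=\infty$$
for all distinct $a,b\in S$. There are finitely many such pairs, so some finite set of good indices makes all these sums exceed $1$. This contradicts Proposition 4.1.

Thus $\mathfrak F$ is not a.s. connected. By Theorem 2.1, it has infinitely many components a.s. ∎

*Proof of Corollary 1.4.* A one-ended planar Cayley graph has a proper embedding in the plane; see [5] and [16, Chapter 8]. So (1) implies (2). The implication from (2) to (3) is [14, Theorem 1.1].

Finite groups and two-ended groups are virtually free, so if (1) fails then the group has infinitely many ends. It is accessible by [9], and Theorem 1.3 shows that (3) fails. ∎

## 5 Two remarks and some problems

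### 5.1 Two remarks

**Remark 5.1** (The critical example)**.** When $n=4$ we have $C=3/2$, and the process (3.2) is critical. The length and diameter of the path across a base edge $\{x,y\}$ are comparable to the total progeny and the number of generations of this process. The classical tail estimates for critical Galton–Watson processes therefore give
$$\mathbb P\big(\operatorname{diam}[x,y]_{\mathfrak F}\ge R\big)\asymp R^{-1},\qquad\mathbb P\big(d_{\mathfrak F}(x,y)\ge R\big)\asymp R^{-1/2}.$$
These are the exponents found in [14] for uniformly transient proper plane graphs.

The second remark concerns sprinkling. On any graph, the union of the FMSF with an independent Bernoulli$(\varepsilon)$ percolation is connected [17]. Pete and Timár [19] note that they do not know whether the same holds for the FUSF in their virtually free examples. It fails in ours.

**Proposition 5.2.** *For each $n\ge5$ there is $\varepsilon>0$ such that the union of the FUSF of $G_n$ with an independent Bernoulli$(\varepsilon)$ bond percolation is a.s. disconnected.*

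*Proof.* By independence over copies, it suffices to show that the endpoints of a base edge of $X$ are disconnected with positive probability.

In the UST of $X_j$, call an arch or a copy of $N_i$ **joined** if the tree connects its terminals within it, and **split** otherwise. Given its type and the edges outside it, it carries a uniform spanning tree or a uniform two-component forest separating the terminals, respectively. The types evolve as follows.

* A joined copy contains either its base edge or one joined arch, and its other arches are split.
* A split copy lacks its base edge, and all its arches are split.
* A split arch has exactly one missing single edge or split copy. By Kirchhoff's formula, this is chosen with probability proportional to its resistance.

Letting $j\to\infty$ gives the same recursive construction of the FUSF of $X$, with every $C_i$ replaced by $C$. By (3.1), a split arch contains a split copy with probability $1-1/C$.

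Let $x_k$ and $y_k$ be the probabilities that the terminals of a joined copy and of a split copy are connected after sprinkling, using only the first $k$ generations. Thus $x_0=y_0=0$. A split arch is crossed using $k$ generations of its copies with probability at most $\varepsilon+(1-1/C)\,y_kx_k^{n-2}$. With $g$ as in (3.2), union bounds give
$$y_{k+1}\le n\varepsilon+g'(x_k)y_k,\qquad x_{k+1}\le g(x_k)+n\varepsilon+g'(x_k)y_k .$$

Choose $x_*<1$ slightly above the extinction probability of (3.2), so that $g(x_*)<x_*$ and $g'(x_*)<1$. Put $y_*=n\varepsilon/(1-g'(x_*))$. For small $\varepsilon$ we have $g(x_*)+y_*\le x_*$ and $x_*+y_*<1$. By induction, $x_k\le x_*$ and $y_k\le y_*$ for all $k$.

Finally, $X$ consists of a copy of $N$ and one more arch. With positive probability this copy is joined and the arch is split. Given this event, the terminals are connected with probability at most $x_*+y_*<1$. ∎

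### 5.2 Some problems

Our results do not classify the Cayley graphs of virtually free groups, and they say nothing about inaccessible groups.

**Question 5.3.**

1. Does every finitely generated group with infinitely many ends have a Cayley graph whose FUSF is disconnected? In particular, does the free group of rank two?
2. Can accessibility be removed from Theorem 1.3?
3. Does Theorem 1.3 hold for the FMSF?
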